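# An overdetermined Cauchy–Kowalevsky theorem with optimal regularity of the coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baouendi, Ebenfelt and Zaitsev characterized the real-analytic overdetermined systems $\partial u/\partial t^\alpha=F_\alpha(t,x,u,\partial_xu)$, $t\in\mathbb R^d$, whose Cauchy problem is solvable for all analytic data. We prove that their characterization holds without analyticity, continuity or boundedness in $t$. It suffices that the coefficients be measurable in $t$ and dominated by a function in the Lorentz space $L^{d,1}$. This space is optimal among rearrangement-invariant spaces, and analyticity in the other variables cannot be dropped. We also obtain a Frobenius theorem in scales of Banach spaces and the endpoint case of Mardare's theorem on Pfaff systems.

## 1. Introduction

Let $t\in\mathbb R^d$ with $d\ge2$, $x\in\mathbb R^k$, and $u(t,x)\in\mathbb R^m$. Write $\partial_\alpha=\partial/\partial t^\alpha$ and $ju=(x,u,\partial_xu)$. Let $z=(x,p,p_1,\dots,p_k)\in\mathbb R^N$ be the corresponding jet variable. Given maps $F_\alpha:U\to\mathbb R^m$ on an open set $U\subset\mathbb R^d\times\mathbb R^N$, consider
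$$\partial_\alpha u=F_\alpha(t,ju)\quad(\alpha=1,\dots,d),\qquad u(t_0,x)=a(x).\tag{1}$$
An *initial datum* is a point $(t_0,x_0)$ together with a real-analytic germ $a$ at $x_0$ such that $(t_0,ja(x_0))\in U$. The compatibility conditions are
$$\Phi_{\alpha\beta}=\Phi_{\beta\alpha},\qquad \Psi^{il}_{\alpha\beta}=\Psi^{il}_{\beta\alpha},\tag{2}$$
where, in matrix notation,
$$\Phi_{\alpha\beta}=\partial_\beta F_\alpha+\frac{\partial F_\alpha}{\partial p}F_\beta+\sum_i\frac{\partial F_\alpha}{\partial p_i}\Big(\frac{\partial F_\beta}{\partial x^i}+\frac{\partial F_\beta}{\partial p}p_i\Big),\qquad
\Psi^{il}_{\alpha\beta}=\frac{\partial F_\alpha}{\partial p_i}\frac{\partial F_\beta}{\partial p_l}+\frac{\partial F_\alpha}{\partial p_l}\frac{\partial F_\beta}{\partial p_i}.$$

### Previous results

Baouendi, Ebenfelt and Zaitsev [BEZ, Theorem 1.1] assume that $F$ is real-analytic in all variables. Using Cartan–Kähler theory, they prove that solvability for all data, approximate solvability for all data, and (2) are equivalent. Rough dependence on $t$ has been treated in two special situations.

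- **One variable $t$.** Here there is no compatibility condition. Continuity in $t$ suffices by Nagumo [Na], Nirenberg [Nir] and Nishida [Nis]. Ghisi [G] allows Carathéodory dependence on $t$.
- **No variable $x$.** Here there is no loss of derivatives. Compatible linear Pfaff systems are solvable for continuous coefficients by Hartman and Wintner [HW], and for coefficients in $L^q$, $q>d$, by Mardare [M1, M2]. For compact structure groups, $L^2$ suffices by Auckly and Kapitanski [AK]; see also [L, LS]. Nonlinear finite-dimensional Frobenius theorems under log-Lipschitz or Hölder-type hypotheses are in [Y, ST].

If $F$ is $C^1$ in $t$, one can combine Nagumo's theorem with the classical proof of the Frobenius theorem. We regard that case as folklore. I know of no earlier result for general systems (1) with $d\ge2$ and merely measurable dependence on $t$.

### New results

The Lorentz space $L^{d,1}$ has the norm
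$$\|g\|_{d,1}=\int_0^\infty|\{|g|>\lambda\}|^{1/d}\,d\lambda .$$
On a ball, $\bigcup_{q>d}L^q\subsetneq L^{d,1}\subsetneq L^d\subset L^2$.

Call a function $H(t,z)$ *admissible* if near each point $(t_0,z_0)$ it extends to a product $\omega\times P$ of a ball about $t_0$ and a complex polydisc about $z_0$, on which

- $H$ is measurable in $t$ and holomorphic in $z$;
- $|H(t,z)|\le g(t)$ for some $g\in L^{d,1}(\omega)$.

For admissible $F$, the term $\partial_\beta F_\alpha$ is a distribution. All other terms in (2) are locally bounded by $Cg^2\in L^1$.

Let $\mathcal W$ be the class of germs $u(t,x)$ at $(t_0,x_0)\in\mathbb R^d\times\mathbb C^k$ that are continuous, holomorphic in $x$, real for real $x$, and have admissible weak derivatives $\partial_\alpha u$. Equations for $u$ are understood for almost all $t$ and all complex $x$ near $(t_0,x_0)$. As in [BEZ], we call $u\in\mathcal W$ an *approximate solution* if
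$$\partial_\alpha u-F_\alpha(t,ju)=O(|t-t_0|^2+|x-x_0|^2),\qquad u(t_0,x)-a(x)=O(|x-x_0|^3).$$

**Theorem A.** *If $F$ is admissible on $U$, the following are equivalent.*

*(i) For every initial datum, (1) has a unique solution in $\mathcal W$.*

*(ii) For every initial datum, (1) has an approximate solution.*

*(iii) Conditions (2) hold in the sense of distributions on $U$.*

*If $F$ is real-analytic, so are the solutions in (i).*

Thus Theorem A contains [BEZ, Theorem 1.1]. Its hypotheses are sharp.

**Theorem B.** *(a) Let $h\in L^2(\mathbb R^d)\setminus L^{d,1}$ have bounded support, and let $h^\#$ be its symmetric decreasing rearrangement. There is a system satisfying (iii), polynomial in $z$ with coefficients bounded by $h^\#(t)$, that has no solution near $t=0$, even of class $W^{1,1}$ in $t$. There is also such a system, with coefficients in $L^d$, that has no solution on any open set.*

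*(b) The implication (iii)$\Rightarrow$(i) fails if analyticity in any one of $x$, $p$, $(p_i)$ is replaced by smoothness, even for $F$ independent of $t$.*

The method also improves the known result for linear Pfaff systems without structural assumptions, from $L^q$, $q>d$, to the endpoint.

**Corollary C.** *Let $\Omega\subset\mathbb R^d$ be a simply connected domain and $t_0\in\Omega$. Let $A_\alpha\in L^{d,1}_{\rm loc}(\Omega)$ be square matrices satisfying $\partial_\beta A_\alpha+A_\alpha A_\beta=\partial_\alpha A_\beta+A_\beta A_\alpha$ as distributions. Then $\partial_\alpha M=A_\alpha M$, $M(t_0)=I$, has a unique continuous weak solution on $\Omega$, and it is everywhere invertible.*

### Method

Three obstacles rule out the usual arguments. Mollification destroys the quadratic conditions (2). The loss of an $x$-derivative obstructs a fixed-point argument on a ball in $\mathbb R^d$. Finally, one cannot solve in one variable at a time, because $g$ may be nonintegrable on a dense family of lines.

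Instead, we solve (1) along paths on which $\int g$ is small. We show that a square can be swept out by such paths, and deduce that the result does not depend on the path (§4). We then define $u(t)$ as the common value obtained along most broken lines from $t_0$ to $t$ (§5). A separate covering argument proves (ii)$\Rightarrow$(iii) (§7).

Several ingredients have precedents. Subdivision proofs of integrability descend from Goursat's argument; see [NN]. Sweeping out a disc by short curves through repeated cuts appears in [LNR], and definition by majority in [BLR]. The role of $L^{d,1}$ as the borderline space for continuity is due to Stein [St]; see also [KKM].

## 2. Facts about $L^{d,1}$

For a given $0\le g\in L^{d,1}$, extended by zero, we write throughout
$$\kappa(E)=\|g1_E\|_{d,1}.$$
Integrals of scalar functions along paths are with respect to arclength. The broken line from $t$ through $y$ to $t'$ is denoted by $[t,y,t']$.

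**Lemma 1.** *Let $\mu\in\{1,2\}$ and $t\in\mathbb R^d$. The following hold, with $C=C(d)$.*

*(a) $\int_E|\tau-t|^{\mu-d}d\tau\le C|E|^{\mu/d}$ and $\int_Eg^\mu|\tau-t|^{\mu-d}d\tau\le C\kappa(E)^\mu$.*

*(b) $\kappa(E)\to0$ as $|E|\to0$. For disjoint sets, $\sum\kappa(E_i)^d\le\kappa(\bigcup E_i)^d$.*

*(c) Let $H$ be strongly measurable with values in a Banach space, and $\|H\|\le g^\mu$. Its mollifications satisfy $\int_K\|H^\epsilon-H\|\,|\tau-t|^{\mu-d}d\tau\to0$ for compact $K$.*

*(d) If $B$ is a ball containing $t$, the mean of $\int_{[t,y]}g$ over $y\in B$ is at most $C\kappa(B)$. Suppose $w$ is a continuous Banach-valued function on $B$ with weak derivatives bounded by $g$. Then for almost every $y\in B$, the restriction of $w$ to $[t,y]$ is a primitive of $dw$. Moreover, $\operatorname{osc}_Bw\le C\kappa(B)$.*

*Proof.* (a) For given $|E|$, the first integral is largest on a ball centred at $t$. The second bound follows from $g=\int_0^\infty1_{\{g>\lambda\}}d\lambda$ and Minkowski's inequality.

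(b) Use dominated convergence and Minkowski's inequality in $\ell^d$, respectively.

(c) For $H1_{\{g\le n\}}$, use dominated convergence. Since (a) is uniform in $t$, the remainder and its mollifications contribute at most $C\kappa(\{g>n\})^\mu$, which tends to zero.

(d) In polar coordinates about $t$, the mean of $\int_{[t,y]}h$ is at most $C\int_Bh|\tau-t|^{1-d}d\tau$, for any $h\ge0$. This gives the first claim. By (c), applied on smaller balls, a subsequence of $dw^\epsilon$ converges to $dw$ in $L^1([t,y])$ for almost every $y$. This gives the second claim. For the last, average over the paths $[t,y,t']$. ∎

## 3. A Frobenius theorem in scales of Banach spaces

Let $(X_s)_{0<s\le1}$ be Banach spaces with $X_s\subset X_\sigma$ and $\|\cdot\|_\sigma\le\|\cdot\|_s$ for $\sigma<s$. Let $\mathcal B_s$ be the open unit ball of $X_s$.

Let $\mathcal E$ be the Banach space of maps $f:\bigcup\mathcal B_s\to\bigcup X_s$ with finite norm
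$$|f|=\sup_{\sigma<s}\,(s-\sigma)\,\|f\|_{C^{1,1}(\mathcal B_s;X_\sigma)}.$$
Here the $C^{1,1}$ norm is the maximum of $\sup\|f\|$, $\sup\|f'\|$ and the Lipschitz constant of the Fréchet derivative $f'$. Let $\mathcal F\supset\mathcal E$ be the space defined by the norm $\sup_{\sigma<s}(s-\sigma)^2\sup_{v\in\mathcal B_s}\|f(v)\|_\sigma$. The bracket
$$[f_1,f_2](v)=f_2'(v)f_1(v)-f_1'(v)f_2(v)$$
is a bounded bilinear map $\mathcal E\times\mathcal E\to\mathcal F$.

Consider a form $F=\sum F_\alpha dt^\alpha$ on an open set $\Omega\subset\mathbb R^d$, with strongly measurable coefficients $F_\alpha:\Omega\to\mathcal E$. We always use Borel representatives with separable range. Put $g=|F|=\sum|F_\alpha|$, and assume $g\in L^{d,1}(\Omega)$. Call $F$ *flat* if
$$\partial_\alpha F_\beta-\partial_\beta F_\alpha+[F_\alpha,F_\beta]=0\tag{3}$$
as $\mathcal F$-valued distributions. It suffices to check (3) after evaluation at each $v$.

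A *solution* is a continuous map $u$ from an open subset of $\Omega$ to some $\mathcal B_s$ whose weak derivatives in $X_\sigma$, $\sigma<s$, are $\partial_\alpha u=F_\alpha(t)(u(t))$.

**Theorem D.** *Let $F$ be flat, and let $0<\sigma<s\le1$.*

*(a) For $a\in\mathcal B_s$ there is $\varepsilon=\varepsilon(d,s,\sigma,\|a\|_s)>0$ with the following property. If $B(t_0,6r)\subset\Omega$ and $\kappa(B(t_0,6r))\le\varepsilon$, there is a solution $u:B(t_0,r)\to\mathcal B_\sigma$ with $u(t_0)=a$.*

*(b) Two solutions on a connected open set that agree at one point coincide.*

*(c) Let $u,\tilde u:B\to\mathcal B_s$ be solutions for two such forms $F,\tilde F$ on a ball $B\ni t_0$. If $\kappa(B)\le c_d(s-\sigma)$, then*
$$\sup_B\|u-\tilde u\|_\sigma\le3\|u(t_0)-\tilde u(t_0)\|_s+\frac{C_d}{s-\sigma}\big\||F-\tilde F|1_B\big\|_{d,1}.$$

By Lemma 1(b), the hypothesis in (a) holds for all small $r$.

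### Solving along a path

For $f\in L^1([0,1];\mathcal E)$, an *$s$-trajectory* is a continuous map $u:[0,1]\to\mathcal B_s$ such that
$$u(\tau)=u(0)+\int_0^\tau f_\theta(u(\theta))\,d\theta\quad\text{in }X_\sigma,\ \sigma<s.$$
The integrand is strongly measurable because evaluation $\mathcal E\times\mathcal B_s\to X_\sigma$ is continuous. Parts (a) and (b) below are a form of the Nirenberg–Nishida theorem, proved by the usual method of weights.

**Lemma 2.** *Let $0<\sigma<s\le1$, $\delta=s-\sigma$, and $\ell=\int_0^1|f_\theta|\,d\theta$.*

*(a) If $v\in\mathcal B_s$ and $\ell\le\delta(1-\|v\|_s)/32$, there is a $\sigma$-trajectory with $u(0)=v$ and $\|u(\tau)-v\|_\sigma\le8\ell/\delta$.*

*(b) If $\ell\le\delta/32$ and $u,\tilde u$ are $s$-trajectories of $f,\tilde f$, then*
$$\|u(\tau)-\tilde u(\tau)\|_\sigma\le3\|u(0)-\tilde u(0)\|_s+3\delta^{-1}\int_0^1|f-\tilde f|.$$

*(c) Every $s$-trajectory with $u(0)=v$ satisfies*
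$$\Big\|u(1)-v-\int_0^1f_\tau(v)\,d\tau-\iint_{\theta<\tau}f'_\tau(v)f_\theta(v)\,d\theta\,d\tau\Big\|_\sigma\le2(3\ell/\delta)^3.$$

*Proof.* For $\sigma<c\le s$, put
$$\Delta_c(\tau,\varsigma)=c-\varsigma-16\int_0^\tau|f|,\qquad [w]_c=\sup\Delta_c(\tau,\varsigma)\|w(\tau)\|_\varsigma.$$
The supremum is over pairs $(\tau,\varsigma)$ with $\varsigma\ge\sigma$ and $\Delta_c(\tau,\varsigma)>0$. Call $u$ *$c$-regular* if it maps $[0,\tau]$ continuously into $\mathcal B_\varsigma$ for all these pairs. Write $Iu(\tau)=\int_0^\tau f_\theta(u(\theta))\,d\theta$.

Let $u,\tilde u$ be $c$-regular and put $\Delta=\Delta_c(\theta,\varsigma)$. The Lipschitz bound from level $\varsigma+\Delta/2$ to level $\varsigma$ gives
$$\|f_\theta(u(\theta))-f_\theta(\tilde u(\theta))\|_\varsigma\le4|f_\theta|\Delta^{-2}[u-\tilde u]_c.$$
Since $\int_0^\tau|f_\theta|\Delta^{-2}d\theta\le1/(16\Delta_c(\tau,\varsigma))$, we obtain
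$$[Iu-I\tilde u]_c\le\tfrac14[u-\tilde u]_c.\tag{4}$$

(a) Let $c_n=\sigma+\frac\delta2(1+2^{-n})$, $u_0=v$, and $u_{n+1}=v+Iu_n$. We claim that $u_n$ is $c_n$-regular and $[u_{n+1}-u_n]_{c_n}\le4^{-n}\ell$. This is clear for $n=0$.

Suppose it holds up to $n$. Where $\Delta_{c_{n+1}}>0$, we have $\Delta_{c_i}>2^{-i-2}\delta$ for $i\le n$. Hence $\|u_{i+1}-u_i\|_\varsigma\le2^{2-i}\ell/\delta$ there. These bounds sum to at most $8\ell/\delta<1-\|v\|_s$. So $u_{n+1}$ is $c_{n+1}$-regular, and (4) completes the induction.

As $\Delta_{c_n}(\tau,\sigma)>0$ for all $n$ and $\tau$, the iterates converge uniformly in $X_\sigma$ to the required trajectory.

(b) The quantity $[u-\tilde u]_s$ is finite, and (4) gives
$$\tfrac34[u-\tilde u]_s\le\delta\|u(0)-\tilde u(0)\|_s+\int_0^1|f-\tilde f|.$$
Now use $\Delta_s(\tau,\sigma)\ge\delta/2$.

(c) We have successively
$$\|u(\tau)-v\|_{s-\delta/3}\le3\ell/\delta,\qquad \Big\|u(\tau)-v-\int_0^\tau f_\theta(v)\,d\theta\Big\|_{s-2\delta/3}\le(3\ell/\delta)^2.$$
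Insert these bounds in the first-order Taylor expansion of $f_\tau$ at $v$, and integrate. ∎

By (b), subdivision and time reversal, two trajectories of $f$ that agree at one time coincide.

For a polygonal path $\gamma$ with $\int_\gamma g<\infty$, take $f_\tau=\sum F_\alpha(\gamma(\tau))\dot\gamma^\alpha(\tau)$, so that $\ell\le\int_\gamma g$. Let $T_\gamma v$ be the endpoint of the trajectory starting at $v$, if one exists at some level. This transport respects concatenation and reversal of paths.

*Proof of Theorem D(b) and (c).* By Lemma 1(d), a solution on a ball is a trajectory along almost every segment from any given point. Uniqueness of trajectories and continuity give (b).

For (c), fix $t\in B$. By Lemma 1(d) and Chebyshev's inequality, we can choose $\gamma=[t_0,y,t]$ along which both solutions are trajectories, with
$$\int_\gamma g\le C\kappa(B),\qquad \int_\gamma|F-\tilde F|\le C\big\||F-\tilde F|1_B\big\|_{d,1}.$$
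Apply Lemma 2(b). ∎

## 4. Transport around a square

Let $Q=[0,1]^2$. For an axis-parallel rectangle $R\subset Q$, consider the two boundary paths from its lower left to its upper right corner. Let $R^+$ be the one along the bottom and right sides, and $R^-$ the one along the left and top sides.

**Proposition 3.** *For $0<s\le1$ and $b<1$ there is $\varepsilon_0\in(0,1]$ with the following property. Let $G=G_1d\xi^1+G_2d\xi^2$ be an $\mathcal E$-valued form on $Q$ with*
$$\big\||G|\big\|_{L^{2,1}(Q)}+\int_{\partial Q}|G|\le\varepsilon_0.$$
*Suppose there is a set $J\subset[0,1]$ of full measure, containing $0$ and $1$, such that every rectangle $R$ with corners in $J^2$ satisfies $\int_{\partial R}|G|<\infty$ and*
$$\int_{R^+}G-\int_{R^-}G=-\int_R[G_1,G_2]\,d\xi.\tag{5}$$
*Then $T_{Q^+}v$ and $T_{Q^-}v$ exist and are equal whenever $\|v\|_s\le b$.*

*Proof.* Constants $C$ depend only on $s$. Fix $0<\eta<1$. Choose a continuous $\mathcal E$-valued form $\tilde G$ on $Q$ such that $e=|G-\tilde G|$ has $\|e\|_{L^2}\le\eta$. Let $0<h<1$. Terms $o(1)$ refer to $h\to0$ with $\tilde G$ fixed.

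**Step 1: subdivision.** Let $L(R)$ be the length of a longest side of $R$. Starting from $Q$, cut every rectangle with $L(R)>h$ in two. The cut is a segment $c(R)$ perpendicular to a longest side, at a position in $J$ in the middle third of that side. We choose it so that
$$\int_{c(R)}\varphi\le\frac{12}{L(R)}\int_R\varphi\qquad\text{for }\varphi=|G|,\ |G|^2,\ e^2.\tag{6}$$
This is possible because each condition excludes positions of measure at most $L(R)/12$.

All rectangles have aspect ratio at most $3$, and each child has at most $2/3$ of its parent's area. So the process terminates. Call the final rectangles *leaves*. They satisfy $h/3<L(R)\le h$, so there are at most $27h^{-2}$ of them. Along any chain $Q=R_0\supset\dots\supset R_n$ of successive children, geometric decay gives
$$\sum_{i\le n}L(R_i)^{-1}\le CL(R_n)^{-1}.\tag{7}$$

We need two consequences. First, fix $\xi\in R_n$. For each $\zeta\in Q$, apply (7) up to the last rectangle of the chain containing $\zeta$. Together with (6) and Lemma 1(a) in dimension two, this gives
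$$\sum_{i<n}\int_{c(R_i)}|G|\le C\int_Q\frac{|G(\zeta)|}{|\zeta-\xi|}\,d\zeta\le C\varepsilon_0.\tag{8}$$

Second, put $\nu_R(\varphi)=\int_{\partial R}\varphi+\|\varphi\|_{L^2(R)}$. We claim that
$$\sum_{\text{leaves}}\nu_R(\varphi)^2\le C\|\varphi\|_{L^2(Q)}^2+o(1)\qquad\text{for }\varphi=|G|,\ e.\tag{9}$$
Indeed, (6) and (7) show that the integrals of $\varphi^2$ over all cuts sum to at most $Ch^{-1}\int_Q\varphi^2$. Leaf boundaries have length at most $4h$ and cover each cut twice. So Cauchy–Schwarz bounds the contribution of the cuts as required. The contribution of $\partial Q$ is at most
$$C\Big(\max_{\text{leaves}}\int_{\partial R\cap\partial Q}\varphi\Big)\int_{\partial Q}\varphi=o(1).$$

**Step 2: sweeping by short paths.** To each rectangle $R$ of the construction we assign two monotone staircase paths from $(0,0)$ to $(1,1)$,
$$\Gamma_R^\pm=\pi_R\cdot R^\pm\cdot\pi_R'.$$
For $R=Q$, the paths $\pi_R$ and $\pi'_R$ are trivial. If $R$ is cut into a left part $R'$ and a right part $R''$, set
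$$\pi_{R'}=\pi_R,\quad \pi'_{R'}=(\text{top of }R'')\cdot\pi'_R,\qquad \pi_{R''}=\pi_R\cdot(\text{bottom of }R'),\quad\pi'_{R''}=\pi'_R.$$
Then $\Gamma^-_R=\Gamma^-_{R'}$, $\Gamma^+_{R'}=\Gamma^-_{R''}$, and $\Gamma^+_{R''}=\Gamma^+_R$. For a horizontal cut, interchange the two coordinates.

Each $\Gamma_R^\pm$ is injective and lies in the union of $\partial Q$ and the cuts of the ancestors of $R$. By (8), $\int_{\Gamma_R^\pm}|G|\le C\varepsilon_0$. For small $\varepsilon_0=\varepsilon_0(s,b)$, Lemma 2(a) therefore gives a $(3s/4)$-trajectory from $v$ along every one of these paths.

Telescoping yields
$$T_{Q^+}v-T_{Q^-}v=\sum_{\text{leaves}}\big(T_{\Gamma_R^+}v-T_{\Gamma_R^-}v\big).$$
Put $w_R=T_{\pi_R}v$. Applying Lemma 2(b) along $\pi'_R$, we get
$$\|T_{Q^+}v-T_{Q^-}v\|_{s/4}\le3\sum_{\text{leaves}}\|T_{R^+}w_R-T_{R^-}w_R\|_{s/2}.\tag{10}$$

**Step 3: the error on a leaf.** Let $I^\pm(G)$ be the double integral in Lemma 2(c), taken along $R^\pm$ and evaluated at $w_R$. Put $a_R=\nu_R(|G|)$. By Lemma 2(c) and (5), we have in $X_{s/2}$
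$$T_{R^+}w_R-T_{R^-}w_R=\mathcal Q(G)+O(a_R^3),$$
where
$$\mathcal Q(G)=I^+(G)-I^-(G)-\int_R[G_1,G_2](w_R)\,d\xi.$$
The quadratic expression $\mathcal Q$ comes from a bilinear map whose value at $(G,H)$ has norm at most $C\nu_R(|G|)\nu_R(|H|)$. It vanishes on constant forms $H$, because
$$I^+(H)-I^-(H)=|R|\,(H_2'H_1-H_1'H_2)(w_R).$$

Let $H$ be the value of $\tilde G$ at the centre of $R$, and put $b_R=\nu_R(|G-H|)$. It follows that
$$\|T_{R^+}w_R-T_{R^-}w_R\|_{s/2}\le C(a_Rb_R+b_R^2+a_R^3).$$
By (9) and the uniform continuity of $\tilde G$,
$$\sum a_R^2\le C+o(1),\qquad\sum b_R^2\le C\eta^2+o(1).$$
Also $a_R\le b_R+5h\sup|\tilde G|$, so $\max a_R\le C\eta+o(1)$. The right side of (10) is therefore at most $C\eta+o(1)$. Let $h\to0$ and then $\eta\to0$. ∎

## 5. Construction of the solution

Let $e_1,\dots,e_d$ be the standard basis, and put $Y(c,\rho)=B(c+3\rho e_1,\rho)$. If $|t-c|\le\rho$ and $y\in Y(c,\rho)$, then $\rho\le|y-t|\le5\rho$.

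**Lemma 4.** *Let $F$ be flat, $0<s\le1$, and $b<1$. There are $C_1(d)$ and $\varepsilon_1(d,s,b)>0$ with the following property. Suppose that*
$$\overline{B(c,4\rho)}\subset\Omega,\qquad \kappa:=\kappa(B(c,4\rho))\le\varepsilon_1,\qquad t,t'\in\overline{B(c,\rho)}.$$
*Then there is a set $S=S(t,t';c,\rho)\subset Y=Y(c,\rho)$ with $|S|\ge\frac9{10}|Y|$ such that:*

- *$\int_{[t,y,t']}g\le C_1\kappa$ for every $y\in S$;*
- *whenever $\|v\|_s\le b$, the value $T_{[t,y,t']}v$ exists and is independent of $y\in S$.*

*Proof.* Choose $y,y'$ independently and uniformly in $Y$, and let $\mathbf E$ denote expectation. Let $\phi:Q\to B(c,4\rho)$ be affine on each side of the diagonal $\xi^1+\xi^2=1$, with
$$\phi(0,0)=t,\quad\phi(1,0)=y,\quad\phi(0,1)=y',\quad\phi(1,1)=t'.$$
It maps $Q^+$ to $[t,y,t']$ and $Q^-$ to $[t,y',t']$. The form $G=\phi^*F$ satisfies $|G|\le C\rho\,g\circ\phi$.

For Borel $h\ge0$, put
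$$P_\mu h=\int_{B(c,4\rho)}h(\tau)\big(|\tau-t|^{\mu-d}+|\tau-t'|^{\mu-d}\big)\,d\tau.$$
We claim that
$$\mathbf E\int_{\partial Q}h\circ\phi\le C\rho^{-1}P_1h,\qquad \mathbf E\int_Qh\circ\phi\le C\rho^{-2}P_2h.\tag{11}$$
Both bounds follow from
$$\frac1{|Y|}\int_Y\int_0^1h(t+\lambda(y-t))\lambda^{\mu-1}\,d\lambda\,dy\le C\rho^{-\mu}P_\mu h$$
and its analogue for $t'$. To prove this inequality, substitute $\tau=t+\lambda(y-t)$. Then $dy=\lambda^{-d}d\tau$, and $\lambda$ lies between $|\tau-t|/(5\rho)$ and $|\tau-t|/\rho$.

The case $\mu=1$ gives the first bound in (11). For the second, parametrize the lower triangle by $\xi=\lambda(\theta,1-\theta)$, with Jacobian $\lambda$. For each $\theta$, the point $\theta y+(1-\theta)y'$ lies in $Y$ and has density at most $2^d/|Y|$. So the case $\mu=2$ applies. The upper triangle is treated in the same way.

Apply (11) to indicators of level sets of $g$. Jensen's inequality and Lemma 1(a) give
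$$\mathbf E\|g\circ\phi\|_{L^{2,1}(Q)}\le\int_0^\infty\big(\mathbf E|\{g\circ\phi>\lambda\}|\big)^{1/2}d\lambda\le C\kappa/\rho.$$
Together with the first bound in (11), this shows that
$$Z=\big\||G|\big\|_{L^{2,1}(Q)}+\int_{\partial Q}|G|+\int_{[t,y,t']}g$$
has $\mathbf EZ\le C\kappa$. Thus $Z\le C_1\kappa$ with probability at least $9/10$.

Next we check that hypothesis (5) holds almost surely. Let $K=\sum_{\alpha<\beta}[F_\alpha,F_\beta]\,dt^\alpha\wedge dt^\beta$. Then
$$|K|\le Cg^2,\qquad \phi^*K=[G_1,G_2]\,d\xi^1\wedge d\xi^2.$$
Mollifying (3) gives $dF^\epsilon=-K^\epsilon$. Stokes' theorem on the two affine pieces gives, for every rectangle $R$,
$$\int_{R^+}\phi^*F^\epsilon-\int_{R^-}\phi^*F^\epsilon=-\int_R\phi^*K^\epsilon.$$
By (11) and Lemma 1(c), almost surely along a subsequence,
$$\phi^*F^\epsilon\to G\ \text{ in }L^1(Q)\text{ and }L^1(\partial Q),\qquad\phi^*K^\epsilon\to\phi^*K\ \text{ in }L^1(Q).$$
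Here we also used $P_2h\le5\rho P_1h$. Along a further subsequence, $\phi^*F^\epsilon\to G$ in $L^1$ on almost every horizontal and vertical line. This proves (5).

Take $\varepsilon_1=\varepsilon_0/C_1$. By Fubini, there is a $y'$ such that both (5) and $Z\le C_1\kappa$ hold for a set $S$ of points $y$ of relative measure at least $9/10$. Proposition 3 gives $T_{[t,y,t']}v=T_{[t,y',t']}v$ for all $y\in S$. ∎

*Proof of Theorem D(a).* Put $s_1=(s+\sigma)/2$ and $b=(1+\|a\|_s)/2$. We use Lemma 4 with the parameters $(s_1,b)$. By Lemma 2(a), we can choose $\varepsilon\le\varepsilon_1$ so that the following hold along every path with $\int_\gamma g\le C_1\varepsilon$.

- There is an $s_1$-trajectory from $a$, with norm at most $b$.
- From each $v$ with $\|v\|_{s_1}\le b$ there is a $\sigma$-trajectory, and it stays within $C\int_\gamma g$ of $v$.

For $t\in B(t_0,r)$, define
$$u(t)=T_{[t_0,y,t]}a,\qquad y\in S(t_0,t;t_0,r).$$
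Then $\|u(t)\|_{s_1}\le b$ and $u(t_0)=a$.

**Passing to small scales.** Let $t,t'\in B(t_0,r)$ and $0<h=|t-t'|\le r$. We claim that
$$u(t')=T_{[t,y,t']}u(t)\qquad\text{for all }y\in S(t,t';c,\rho)\tag{12}$$
holds with $(c,\rho)=(t,h)$. By Lemma 4, for any given $(c,\rho)$ it suffices to verify the equality for one $y$ in this set.

First take $(c,\rho)=(t_0,r)$. The three sets $S$ for the pairs $(t_0,t)$, $(t_0,t')$ and $(t,t')$ have a common point $y$. For this $y$, reversal and concatenation give (12).

Now move $(c,\rho)$ linearly from $(t_0,r)$ to $(t,h)$. Throughout, $t,t'\in\overline{B(c,\rho)}$ and $B(c,4\rho)\subset B(t_0,5r)$, so Lemma 4 applies. Sets $S$ with sufficiently close parameters intersect, since they fill nine tenths of nearly identical balls. Hence (12) propagates to $(t,h)$ in finitely many steps.

**Continuity.** By (12), $\|u(t')-u(t)\|_\sigma\le C\kappa_h$, where $\kappa_h=\sup_t\kappa(B(t,4h))$ tends to $0$ with $h$.

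**The equation.** Let $t'=t+he_\alpha$ and $\sigma'<\sigma$. For $y\in S(t,t';t,h)$, the path $[t,y,t']$ has length at most $10h$, and its trajectory stays within $C\kappa_h$ of $u(t)$. The integral equation therefore gives
$$\|u(t+he_\alpha)-u(t)-hF_\alpha(t)(u(t))\|_{\sigma'}\le C\int_{[t,y,t']}|F(\cdot)-F(t)|+Ch\,g(t)\kappa_h.$$
Average over $y\in S$, and bound this average by $10/9$ times the average over $Y(t,h)=t+hY(0,1)$. Divide by $h$ and integrate over $t$ in a compact set $E\subset B(t_0,r)$. The right side becomes at most
$$C\sup_{|w|\le4h}\int_E|F(t+w)-F(t)|\,dt+C\kappa_h\int_Eg,$$
which tends to zero. So the difference quotients of $u$ converge in $L^1_{\rm loc}$ to $F_\alpha(t)(u(t))$, and $u$ is a solution. ∎

*Proof of Corollary C.* Let every $X_s$ be the space of matrices, normed so that $\|I\|<1$. Put $F_\alpha(t)(M)=A_\alpha(t)M$. Theorem D gives an invertible solution near each point. By linearity and uniqueness, any other solution is locally its product on the right with a constant matrix. The solutions thus form a locally constant sheaf, which is constant because $\Omega$ is simply connected. ∎

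## 6. Theorem A: (iii) implies (i)

For a symmetric array $p''=(p_{il})$, define the $N$-vector
$$V_\beta(t;z,p'')=\Big(0,\ F_\beta,\ \Big(\frac{\partial F_\beta}{\partial x^i}+\frac{\partial F_\beta}{\partial p}p_i+\sum_l\frac{\partial F_\beta}{\partial p_l}p_{il}\Big)_{i=1}^k\Big).$$
Directly from the definitions,
$$\partial_\beta F_\alpha+(\partial_zF_\alpha)V_\beta=\Phi_{\alpha\beta}+\tfrac12\sum_{i,l}\Psi^{il}_{\alpha\beta}\,p_{il}.\tag{13}$$

Fix an initial datum. Take a product $\omega\times P$ about $(t_0,ja(x_0))$ as in the definition of admissibility, and concentric polydiscs $P''\Subset P'\Subset P$. Testing (iii) with product test functions shows that (2) holds in $\mathcal D'(\omega)$ for each real $z\in P$. By the identity theorem, it holds for all $z\in P$.

Let $D_s\subset\mathbb C^k$ be the polydisc of radius $s\eta$ about $x_0$. Let $X_s$ consist of the holomorphic maps $v:D_s\to\mathbb C^m$ with
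$$\|v\|_s=\eta^{-1}\sup_{D_s}(|v|+|\partial_xv|)<\infty.$$
For small $\eta>0$, the germ $a$ is holomorphic on $D_1$, and $j(a+v)(D_s)\subset P''$ for all $s$ and all $v\in\mathcal B_s$.

If $H$ is bounded and holomorphic on $P'$, the map $v\mapsto H(j(a+v))$ is $C^{1,1}$ from $\mathcal B_s$ to $H^\infty(D_s)$, with norm at most $C\sup|H|$. By Cauchy's estimate, restriction $H^\infty(D_s)\to X_\sigma$ has norm at most $C/(s-\sigma)$. We thus obtain a bounded linear map $H^\infty(P';\mathbb C^m)\to\mathcal E$.

The map $t\mapsto F_\alpha(t,\cdot)\in H^\infty(P';\mathbb C^m)$ is strongly measurable, being the limit of its Taylor polynomials in $z$. It therefore defines an $\mathcal E$-valued form with norm in $L^{d,1}(\omega)$. For this form, the value of $\partial_\beta F_\alpha(v)+F'_\alpha(v)F_\beta(v)$ at a point $x$ is (13), evaluated at the 2-jet of $a+v$ at $x$. This is symmetric in $\alpha,\beta$, so the form is flat.

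Theorem D(a) gives a solution $v$ with $v(t_0)=0$, and $u=a+v$ solves (1). Conversely, let $u$ be any continuous weak solution of (1) that is holomorphic in $x$. For small $\sigma$ and $t$ near $t_0$, the map $t\mapsto u(t,\cdot)-a$ is a solution with values in $\mathcal B_\sigma$. So Theorem D(b) gives uniqueness. Comparing $u$ with $\overline{u(t,\bar x)}$ shows that $u$ is real for real $x$. Hence $u\in\mathcal W$, and (i) holds.

Suppose now that $F$ is real-analytic. The classical Cauchy–Kowalevsky theorem gives a solution $w(\tau,y,x)$, analytic near $(0,0,x_0)$, of
$$\partial_\tau w=\sum y^\alpha F_\alpha(t_0+\tau y,jw),\qquad w(0,y,x)=a(x).$$
Fix a small $\tau>0$. By uniqueness of trajectories, $u(t_0+\tau y,x)=w(\tau,y,x)$ for $(y,x)$ near $(0,x_0)$. Thus $u$ is analytic. ∎

## 7. Theorem A: (ii) implies (iii)

Since (i)$\Rightarrow$(ii) is trivial, this will finish the proof. The difficulty is that the distributional defect in (2) could be concentrated on a null set.

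Work on a product $\omega\times P$ as above. After shrinking $P$ and enlarging $g$, we may assume that $g\ge1$ and that $g$ bounds $F$ and its $z$-derivatives of order at most two. In particular,
$$r\le C\kappa(B(c,r))\qquad\text{for }B(c,r)\subset\omega.\tag{14}$$

Fix a real $z\in P$, with first component $x_0$, and a real symmetric $p''$. Write $A_\alpha(t)=\partial_zF_\alpha(t,z)$ and $V_\beta(t)=V_\beta(t;z,p'')$. For Lipschitz $\psi$ with compact support in $\omega$, put
$$\mathcal R(\psi)=\int\big(A_\alpha V_\beta\,\psi-F_\alpha(t,z)\,\partial_\beta\psi\big)\,dt-(\alpha\leftrightarrow\beta).$$
Since $z$ and $p''$ are arbitrary, (13) shows that it suffices to prove $\mathcal R=0$.

For $B=B(c,r)\Subset\omega$, let $M(B)$ be the supremum of $|\mathcal R(\psi)|$ over $\psi$ supported in $\overline B$ with $|\psi|\le1$ and $|\nabla\psi|\le1/r$.

**Step 1: using an approximate solution.** Fix $c\in\omega$. Take an approximate solution $u$ at $(c,x_0)$ whose datum has 2-jet $(z,p'')$. Put $w(t)=ju(t,x_0)$, so that $w(c)=z$.

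At $x=x_0$, the residual $\partial_\gamma u-F_\gamma(t,ju)$ is $O(|t-c|^2)$. By Cauchy's estimate on a polydisc of radius $|t-c|$, its $x$-derivative there is $O(|t-c|)$. The 2-jet of $u(t,\cdot)$ at $x_0$ is continuous in $t$. Therefore
$$|\partial_\gamma w(t)-V_\gamma(t)|\le o(1)\,g(t)\qquad\text{as }t\to c.\tag{15}$$
We also have $\int(\partial_\alpha u\,\partial_\beta\psi-\partial_\beta u\,\partial_\alpha\psi)\,dt=0$ at $x=x_0$. Hence every $\psi$ in the definition of $M(B(c,r))$ satisfies
$$\mathcal R(\psi)=\int\Big(A_\alpha V_\beta\,\psi+\big(F_\alpha(t,w)-F_\alpha(t,z)\big)\partial_\beta\psi\Big)dt-(\alpha\leftrightarrow\beta)+O_c(r^{d+1}).\tag{16}$$

**Step 2: a bound at every point.** For $r$ small, depending on $c$, (15) gives $|\nabla w|\le Cg$ on $B$, with $C$ independent of $c$. Lemma 1 gives
$$\sup_B|w-z|\le C\kappa(B),\qquad\int_Bg^\mu\le Cr^{d-\mu}\kappa(B)^\mu\quad(\mu=1,2).$$
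By (16) and (14), for all sufficiently small $r$,
$$M(B)\le Cr^{d-2}\kappa(B)^2+r^d\le C_0\,\kappa(B)^d,\tag{17}$$
where $C_0$ is independent of $c$.

**Step 3: a better bound at almost every point.** Let $c$ be an $L^2$-Lebesgue point of $g$ and of all $A_\gamma,V_\gamma$. Put $\Lambda(t)=\sum V_\gamma(c)(t-c)^\gamma$ and $\tilde w=w-z-\Lambda$.

By (15), the mean of $|\nabla\tilde w|^2$ over $B(c,r)$ tends to zero. Also $\tilde w$ is continuous and $\tilde w(c)=0$. Poincaré's inequality, summed over the balls $B(c,2^{-i}r)$, gives $\|\tilde w\|_{L^2(B)}=o(r^{1+d/2})$.

Taylor's formula gives
$$|F_\alpha(t,w)-F_\alpha(t,z)-A_\alpha(c)\Lambda|\le C_c\big(g|w-z|^2+g|\tilde w|+r|A_\alpha(t)-A_\alpha(c)|\big).$$
By Cauchy–Schwarz and $\sup_B|w-z|\to0$, the right side has integral $o(r^{d+1})$ over $B$. Furthermore,
$$\int A_\alpha(c)\Lambda\,\partial_\beta\psi=-A_\alpha(c)V_\beta(c)\int\psi,\qquad \int_B|A_\alpha V_\beta-A_\alpha(c)V_\beta(c)|=o(r^d).$$
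The main terms in (16) cancel, and we obtain
$$M(B(c,r))=o(r^d).\tag{18}$$

**Step 4: covering.** Call the Lebesgue points of Step 3 *good* and all other points *bad*. Fix $\varphi\in C_c^\infty(\omega)$ and $\delta>0$. The bad points lie in an open set $O\subset\omega$ with $\kappa(O)^d\le\delta$.

For each $c\in\operatorname{supp}\varphi$, choose a ball $B=B(c,r)$ with $r\le1$ and $4B\Subset\omega$ as follows.

- If $c$ is good, require $M(4B)\le\delta r^d$, using (18).
- If $c$ is bad, require that $B\subset O$, that (17) hold for $4B$, and that $\kappa(4B)\le8\kappa(B)$.

The last inequality holds for arbitrarily small radii. Otherwise $\kappa(B(c,4^{-i}r))=O(8^{-i})$, contradicting (14).

By compactness and Vitali's covering lemma, there are finitely many disjoint chosen balls $B_i=B(c_i,r_i)$ whose triples cover $\operatorname{supp}\varphi$. Order them so that $r_1\ge r_2\ge\cdots$. In the manner of Harvey and Polking [HP], set $\psi_0=0$ and
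$$\psi_i=\min\big(1,(4-|t-c_i|/r_i)_+\big),\qquad\chi_i=\max_{l\le i}\psi_l-\max_{l<i}\psi_l.$$
Then $\chi_i$ is supported in $\overline{4B_i}$, with $0\le\chi_i\le1$ and $|\nabla\chi_i|\le2/r_i$. Moreover, $\sum\chi_i=1$ on $\operatorname{supp}\varphi$. Lemma 1(b) now gives
$$|\mathcal R(\varphi)|\le C_\varphi\sum_iM(4B_i)\le C_\varphi\Big(\delta\sum_{\rm good}r_i^d+8^dC_0\sum_{\rm bad}\kappa(B_i)^d\Big)\le C_\varphi'\,\delta.$$
Letting $\delta\to0$ proves $\mathcal R=0$. This completes the proof of Theorem A. ∎

## 8. Sharpness: proof of Theorem B

(a) For real $\phi\in W^{1,2}_{\rm loc}(\mathbb R^d)$, consider the scalar system
$$\partial_\alpha u=(1+u^2)\,\partial_\alpha\phi(t).$$
Here $\Psi=0$, and
$$\Phi_{\alpha\beta}=(1+p^2)(\partial_\alpha\partial_\beta\phi+2p\,\partial_\alpha\phi\,\partial_\beta\phi)$$
is symmetric. So (iii) holds. If a real function $u\in W^{1,1}(B)$ solves the system on a ball $B$, the chain rule shows that $\arctan u-\phi$ is constant. Thus $\phi$ must be essentially bounded on $B$.

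Write $h^\#(t)=b(|t|)$, with $b$ nonincreasing. The definition of the Lorentz norm gives
$$|B(0,1)|^{1/d}\int_0^\infty b(r)\,dr=\|h\|_{d,1}=\infty.$$
Hence $\phi(t)=\int_{|t|}^\infty b(r)\,dr$ tends to infinity at the origin. Its truncations are Lipschitz, have a common compact support, and have gradients bounded by $h^\#\in L^2$. So $\phi\in W^{1,2}$ and $|\nabla\phi|=h^\#$. This proves the first assertion.

For the second, let $\phi_0(t)=\log^+\log^+(1/|t|)\in W^{1,d}(\mathbb R^d)$. Take $\phi=\sum_i2^{-i}\phi_0(\cdot-t_i)$, with $(t_i)$ dense in $\mathbb R^d$. Then $\nabla\phi\in L^d$, and $\phi$ is essentially unbounded on every ball.

(b) This is the classical Cauchy–Riemann obstruction. Let $f$ be a real smooth function that is not analytic at $0$. With $k=1$ and $w=u^1+iu^2$, consider
$$\partial_1w=i\,\partial_xw+f(x),\qquad\partial_\alpha w=0\ \ (\alpha\ge2),\qquad w(0,x)=0.$$
Conditions (2) hold trivially. If $w$ were a $C^1$ solution near the origin, then $w-i\int_0^xf$ would be holomorphic in $x+it^1$. Setting $t=0$ would show that $f$ is analytic, a contradiction.

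To place the non-analytic dependence in $p$ or $p_1$, add an unknown $u^3$ with $\partial_\alpha u^3=0$. Replace $f(x)$ by $f(u^3)$ with datum $u^3=x$, or by $f(\partial_xu^3)$ with datum $u^3=x^2/2$. ∎
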